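\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ehr}{\mathrm{Ehr}}
\DeclareMathOperator{\conv}{Conv}
\def\tcQ{{\tilde{\mathcal{Q}}}}

\title{Edge contraction, Ehrhart theory, and a short proof of monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\'alm\'an and T\'othm\'er\'esz proved that contracting an edge of a directed graph cannot increase any coefficient of the $h^*$-polynomial of its extended root polytope. We give a short, elementary proof, in which both polynomials are read off from the lattice points of a single cone. The characterization of equality and the product formula for disjoint unions follow at once.
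\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $D=(V,E)$ be a finite directed graph, with loops and parallel edges allowed. For an edge $f$, let $\x_f\in\Z^V$ be the unit vector of its head minus the unit vector of its tail. The \emph{extended root polytope} of $D$ is
\[\tcQ_D=\conv\bigl(\{\mathbf0\}\cup\{\,\x_f\mid f\in E\,\}\bigr)\subset\R^V.\]
Its $h^*$-polynomial is denoted by $h^*_D$ and is known as the \emph{interior polynomial} of $D$. Among these polynomials one finds the $h^*$-polynomials of symmetric edge polytopes \cite{HJM}, as well as a specialization of the Tutte polynomial \cite{KP}.

Stanley \cite{Stanley} showed that an inclusion $P\subseteq Q$ of lattice polytopes implies $h^*_P\le h^*_Q$, coefficient by coefficient. Hence no coefficient of $h^*_D$ grows when an edge is deleted. Contraction is harder, because it corresponds to a projection, and projections can increase $h^*$-coefficients. It is the subject of the main theorem of K\'alm\'an and T\'othm\'er\'esz \cite{KT}, which we reprove here together with their description of the case of equality.

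\begin{thm}[{\cite[Theorem 1.2]{KT}}]\label{thm:main}
For every directed graph $D$ and every edge $e$ of $D$, all coefficients of $h^*_D-h^*_{D/e}$ are nonnegative.
\end{thm}

\begin{prop}[{\cite[Proposition 1.5]{KT}}]\label{prop:equality}
If $e$ is not a loop, then $h^*_{D/e}=h^*_D$ holds exactly when every facet of $\tcQ_D$ that misses $\mathbf0$ passes through $\x_e$.
\end{prop}

The proof in \cite{KT} constructs matching dissections of $\tcQ_D$ and $\tcQ_{D/e}$. This takes acyclic circuit signatures and their contractions, an exchange argument showing that long arc positive signatures yield dissections, a carefully chosen weight function, and a formula for $h^*_D$ in terms of activities. We need none of these, since we never compare two dissections. The only outside result that we use is that every polytope can be triangulated without new vertices.

Our argument runs as follows. Let $\|\p\|$ be the least number of edge vectors that sum to the lattice point $\p$, and let $d=\dim\tcQ_D$. Then $h^*_D=(1-t)^d\sum_\p t^{\|\p\|}$. The main observation is that $h^*_{D/e}$ is given by the same expression, with the sum restricted to the points that satisfy $\|\p+\x_e\|=\|\p\|+1$. Pushing all points slightly, in a direction close to $\x_e$, sorts them into half-open simplicial cones. Each of these contributes one monomial to $h^*_D$, and the restriction either keeps it whole or discards it whole.

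Several ingredients are borrowed. The link between $\sum_\p t^{\|\p\|}$ and $h^*$-polynomials is familiar from growth series of lattices, see Ardila et al.\ \cite{ABHPS}. Half-open decompositions by a generic vector are taken from K\"oppe and Verdoolaege \cite{KV}; see also Beck and Sottile \cite{BS}. They were applied to root polytopes in \cite{HJM} and in the appendix of \cite{KT}. Our choice of a direction close to $\x_e$ corresponds to making $e$ the smallest edge in \cite{KT}, where $h^*_{D/e}$ also emerges as a partial sum of a formula for $h^*_D$. What we add is the identity \eqref{eq:D/e} and Claim \ref{cl:all_or_nothing}, which together make an arbitrary triangulation sufficient.

Section \ref{sec:prelim} fixes notation and records the basic properties of $\|\p\|$. Section \ref{sec:formula} derives the two counting formulas. Section \ref{sec:proof} proves Theorem \ref{thm:main} and the product formula, and Section \ref{sec:equality} treats equality and closes with some remarks.

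\section{Preliminaries}
\label{sec:prelim}

\subsection{Graphs and $h^*$-polynomials}

The digraph $D/e$ arises from $D$ by removing $e$ and identifying its endpoints. For a $d$-dimensional polytope $Q\subset\R^n$ with vertices in $\Z^n$, one defines
\[\ehr_Q(t)=\sum_{k\ge0}|kQ\cap\Z^n|\,t^k\qquad\text{and}\qquad h^*_Q(t)=(1-t)^{d+1}\ehr_Q(t).\]
We will use the following well known property of edge vectors.

\begin{claim}\label{cl:integral}
If the vectors $\x_f$, $f\in F$, are linearly independent and $\p=\sum_{f\in F}\lambda_f\x_f$ lies in $\Z^V$, then every $\lambda_f$ is an integer.
\end{claim}

\begin{proof}
A signed sum of the edge vectors along a cycle vanishes, so $F$ is a forest. Thus $\lambda_f$ is the sum of the entries of $\p$ over the component of $(V,F-f)$ that contains the head of $f$.
\end{proof}

\subsection{The cone of a digraph}

Let $W$ be the linear span of the edge vectors and put $d=\dim W=\dim\tcQ_D$. Facets and interiors are taken within $W$. Let $C$ be the cone of nonnegative real combinations of the edge vectors, and let $M=C\cap\Z^V$. The \emph{length} of $\p\in C$ is
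\[\|\p\|=\min\Bigl\{\,\sum_{f\in E}\lambda_f\Bigm|\p=\sum_{f\in E}\lambda_f\x_f,\ \lambda_f\in\R_{\ge0}\Bigr\}.\]
By definition, $k\tcQ_D=\{\,\p\in C\mid\|\p\|\le k\,\}$ for $k\ge0$, and
\begin{equation}\label{eq:subadditive}
\|\p+s\x_f\|\le\|\p\|+s\qquad\text{for }\p\in C,\ f\in E,\ s\ge0.
\end{equation}

Call a facet of $\tcQ_D$ \emph{outer} if it misses $\mathbf0$. Triangulate each outer facet, in any way, without new vertices \cite[Theorem 3.1]{BR}. The vertices of each maximal simplex form a basis $\{\,\x_f\mid f\in F\,\}$ of $W$. Choose one such edge set $F$ for each maximal simplex, and let $\mathcal F$ be the resulting family. (If $d=0$, put $\mathcal F=\{\varnothing\}$.) For $F\in\mathcal F$ and $\p\in W$, write
\[\p=\sum_{f\in F}c^F_f(\p)\,\x_f\qquad\text{and}\qquad\ell_F(\p)=\sum_{f\in F}c^F_f(\p).\]
Let $C_F$ be the cone on which all coordinates $c^F_f$, $f\in F$, are nonnegative. The outer facet that gave rise to $F$ is defined by the inequality $\ell_F\le1$. In particular, $\ell_F(\x_g)\le1$ for every $g\in E$.

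\begin{lemma}\label{lem:cones}
The following hold for every digraph $D$.
\begin{enumerate}[label=(\roman*)]
\item\label{linear} For $F\in\mathcal F$ and $\p\in C$ we have $\ell_F(\p)\le\|\p\|$, with equality if $\p\in C_F$.
\item\label{cover} The cones $C_F$, $F\in\mathcal F$, cover $C$ and have disjoint interiors.
\item\label{integer} For $\p\in M$, the length $\|\p\|$ is an integer, and $\p$ is a sum of $\|\p\|$ edge vectors, with repetitions allowed.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{linear} The inequality holds because $\ell_F(\x_g)\le1$ for all $g\in E$. If $\p\in C_F$, then its expansion in the basis of $F$ shows that $\|\p\|\le\ell_F(\p)$.

\ref{cover} The ray through a nonzero $\p\in C$ leaves $\tcQ_D$ at $\p/\|\p\|$. It cannot cross a hyperplane through $\mathbf0$ there, so it leaves through an outer facet, and hence through one of our simplices. If $\p$ is interior to $C_F$, then $\p/\|\p\|$ is in the relative interior of the simplex of $F$. This determines the facet, and then the simplex.

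\ref{integer} Choose $F$ with $\p\in C_F$, and apply Claim \ref{cl:integral} and \ref{linear}.
\end{proof}

\section{Two formulas for $h^*$-polynomials}
\label{sec:formula}

For an edge $e$ that is not a loop, let
\[M_e=\bigl\{\,\p\in M\bigm|\|\p+\x_e\|=\|\p\|+1\,\bigr\}.\]
In both formulas below, $d$ and the lengths refer to $D$.

\begin{prop}\label{prop:formulas}
For every digraph $D$ we have
\begin{equation}\label{eq:D}
h^*_D(t)=(1-t)^d\sum_{\p\in M}t^{\|\p\|},
\end{equation}
and for every non-loop edge $e$ of $D$ we have
\begin{equation}\label{eq:D/e}
h^*_{D/e}(t)=(1-t)^d\sum_{\p\in M_e}t^{\|\p\|}.
\end{equation}
\end{prop}

\begin{proof}
A point $\p\in M$ lies in $k\tcQ_D$ exactly when $k\ge\|\p\|$. Hence it contributes $t^{\|\p\|}/(1-t)$ to the Ehrhart series of $\tcQ_D$, which gives \eqref{eq:D}.

Let $\pi\colon\R^V\to\R^{V(D/e)}$ replace the coordinates of the two endpoints of $e$ by their sum. Its kernel is $\R\x_e$, and for $f\ne e$ it sends $\x_f$ to the vector of $f$ in $D/e$. So $\pi(\tcQ_D)=\tcQ_{D/e}$, and this polytope has dimension $d-1$.

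Fix an integer $k\ge0$. By Lemma \ref{lem:cones}\ref{integer}, applied to $D/e$, each lattice point of $k\tcQ_{D/e}$ is a sum of at most $k$ vectors $\pi(\x_f)$. It is therefore the image of a lattice point of $k\tcQ_D$. By convexity, its lattice preimages in $k\tcQ_D$ form a finite arithmetic progression with difference $\x_e$, so exactly one of them, $\p$, has $\p+\x_e\notin k\tcQ_D$. Thus the lattice points of $k\tcQ_{D/e}$ are in bijection with the points $\p\in M$ such that
\[\|\p\|\le k<\|\p+\x_e\|.\]
Lengths on $M$ are integers, so by \eqref{eq:subadditive} this condition says that $\p\in M_e$ and $\|\p\|=k$. Therefore the Ehrhart series of $\tcQ_{D/e}$ is $\sum_{\p\in M_e}t^{\|\p\|}$, which is \eqref{eq:D/e}.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and multiplicativity}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $e$ is a loop, then $\x_e=\mathbf0$ and $\tcQ_{D/e}=\tcQ_D$. Suppose that it is not. Choose $\q\in C$ so that for all $F\in\mathcal F$ and $f\in F$,
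\begin{equation}\label{eq:q}
c^F_f(\q)\ne0,\qquad\text{and}\qquad c^F_f(\q)<0\ \text{ whenever }\ c^F_f(\x_e)<0.
\end{equation}
Any point of the $d$-dimensional cone $C$ that is close enough to $\x_e$ and avoids finitely many hyperplanes will do. For $F\in\mathcal F$, put $N_F=\{\,f\in F\mid c^F_f(\q)<0\,\}$ and
\[H_F=\Bigl\{\,\sum_{f\in F}n_f\x_f\Bigm| n_f\in\Z_{\ge0},\text{ and }n_f\ge1\text{ for }f\in N_F\Bigr\}.\]
By Lemma \ref{lem:cones}\ref{linear} the length of such a point is $\sum_{f\in F}n_f$. Since $|F|=d$, we get
\begin{equation}\label{eq:monomial}
(1-t)^d\sum_{\p\in H_F}t^{\|\p\|}=t^{|N_F|}.
\end{equation}

\begin{claim}\label{cl:partition}
The sets $H_F$, $F\in\mathcal F$, partition $M$.
\end{claim}

\begin{proof}
Let $\p\in M$. Its coordinates $c^F_f(\p)$ are integers by Claim \ref{cl:integral}. So for small enough $\varepsilon>0$, we have $\p\in H_F$ exactly when $\p+\varepsilon\q$ is interior to $C_F$. The point $\p+\varepsilon\q$ lies in $C$, and by \eqref{eq:q} none of its coordinates $c^F_f$ vanishes. By Lemma \ref{lem:cones}\ref{cover}, it is interior to exactly one $C_F$.
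\end{proof}

\begin{claim}\label{cl:all_or_nothing}
If $\ell_F(\x_e)=1$, then $H_F\subseteq M_e$. Otherwise $H_F\cap M_e=\varnothing$.
\end{claim}

\begin{proof}
Let $\p\in H_F$. If $\ell_F(\x_e)=1$, then Lemma \ref{lem:cones}\ref{linear} gives
\[\|\p+\x_e\|\ge\ell_F(\p+\x_e)=\|\p\|+1,\]
so $\p\in M_e$ by \eqref{eq:subadditive}.

Otherwise $\ell_F(\x_e)<1$. Whenever $c^F_f(\x_e)<0$, we have $f\in N_F$ by \eqref{eq:q}, and so $c^F_f(\p)\ge1$. Hence $\p+\varepsilon\x_e\in C_F$ for some $0<\varepsilon<1$. Now \eqref{eq:subadditive} and Lemma \ref{lem:cones}\ref{linear} give
\[\|\p+\x_e\|\le\|\p+\varepsilon\x_e\|+1-\varepsilon=\|\p\|+\varepsilon\,\ell_F(\x_e)+1-\varepsilon<\|\p\|+1.\qedhere\]
\end{proof}

By the two claims, $M\setminus M_e$ is the disjoint union of the sets $H_F$ with $\ell_F(\x_e)<1$. Subtracting \eqref{eq:D/e} from \eqref{eq:D} and using \eqref{eq:monomial}, we arrive at
\begin{equation}\label{eq:difference}
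h^*_D(t)-h^*_{D/e}(t)=\sum_{F\in\mathcal F,\ \ell_F(\x_e)<1}t^{|N_F|},
\end{equation}
whose coefficients are nonnegative.
\end{proof}

Formula \eqref{eq:D} also gives the product formula of \cite{KT}, in the spirit of the derivation from weighted Ehrhart theory that is mentioned there.

\begin{prop}[{\cite[Proposition 5.2]{KT}}]
The interior polynomial of a disjoint union of digraphs satisfies $h^*_{D_1\sqcup D_2}=h^*_{D_1}h^*_{D_2}$.
\end{prop}

\begin{proof}
The set $M$ of the union is the Cartesian product of those of $D_1$ and $D_2$. Lengths and dimensions add, so the right hand side of \eqref{eq:D} factors.
\end{proof}

\section{Equality and further remarks}
\label{sec:equality}

\begin{proof}[Proof of Proposition \ref{prop:equality}]
The right hand side of \eqref{eq:difference} vanishes exactly when $\ell_F(\x_e)=1$ for all $F\in\mathcal F$. The hyperplanes $\ell_F=1$ are precisely those of the outer facets.
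\end{proof}

\begin{ex}
Let $D$ be a directed cycle with edges $e=e_1,e_2,\dots,e_n$, where $n\ge3$. Then $\sum_i\x_{e_i}=\mathbf0$, and $\mathcal F$ consists of the paths $F_j=E-e_j$. We may take $\q=\sum_ia_i\x_{e_i}$ with $a_1>\dots>a_n>0$. Its coordinates with respect to $F_j$ are the numbers $a_i-a_j$, so $|N_{F_j}|=n-j$. Only $F_1$ has $\ell_{F_1}(\x_e)<1$. Hence
\[h^*_D=1+t+\dots+t^{n-1}\qquad\text{and}\qquad h^*_{D/e}=1+t+\dots+t^{n-2}.\]
Every proper lattice subpolytope of $\tcQ_D$ is a face of one of the unimodular simplices $\tcQ_{F_j}$, and so has $h^*$-polynomial $1$. Thus one cannot prove Theorem \ref{thm:main} by applying Stanley's theorem to a subpolytope of $\tcQ_D$.
\end{ex}

\begin{remark}
It is stated in \cite{KT}, without details, that the theorem extends to regular oriented matroids. Our proof covers this case. Let the vectors $\x_f\in\Z^d$ span $\R^d$, and suppose that every basis of $\R^d$ among them generates $\Z^d$. Then the integrality in Claim \ref{cl:integral} holds. If $\x_e\ne\mathbf0$, the images of the other vectors in $\Z^d/\Z\x_e$ have the same property, because adding $\x_e$ turns a basis of the quotient into a basis of $\R^d$. Taking $\pi$ to be the quotient map, the rest of the argument is unchanged.
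\end{remark}

\begin{remark}
At the price of a much deeper input, Sections \ref{sec:formula} and \ref{sec:proof} can be traded for Stanley's algebraic method \cite{Stanley}. Let $R_D$ be the graded $\mathbb C$-algebra spanned by the monomials $z^\p y^k$ with $\p\in k\tcQ_D\cap\Z^V$. It is a normal affine semigroup ring of dimension $d+1$, and such rings are Cohen--Macaulay by Hochster's theorem \cite{Hochster}. By Lemma \ref{lem:cones}\ref{integer}, both $R_D$ and $R_{D/e}$ are generated in degree one, so for a non-loop $e$, the map $\pi$ induces a surjection $R_D\to R_{D/e}$. Its kernel contains the non-zero-divisor $\theta_0=y-z^{\x_e}y$. Extend $\theta_0$ to a linear system of parameters $\theta_0,\dots,\theta_d$ of $R_D$. The images of $\theta_1,\dots,\theta_d$ are then a system of parameters of $R_{D/e}$. The two quotient rings have Hilbert series $h^*_D$ and $h^*_{D/e}$, and the first maps onto the second.
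\end{remark}

\end{document}
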